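\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Monic representations and the non-existence of complete spectral invariants beyond type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the representations of a separable $C^*$-algebra can be classified by measure classes, in a Borel way, if and only if the algebra is of type I. For every other algebra such a classification is impossible already for multiplicity-free representations. It remains impossible if the invariants are allowed to be monic representations, or measurable fields of factor representations, of an arbitrary separable $C^*$-algebra. As consequences, the representations of a finite source-free $k$-graph are classifiable by measure classes exactly when its infinite path space is countable, and unitary equivalence of bounded operators on Hilbert space is not Borel reducible to unitary equivalence of normal operators.
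\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L05, 03E15, 47A65, 22D10.

\tableofcontents

\section{Introduction}

The $C^*$-algebra $C^*(\Lambda)$ of a higher-rank graph \cite{KP} has a concrete presentation, which makes its representations easy to construct. Telling them apart is much harder. Farsi, Gillaspy, Jorgensen, Kang and Packer \cite{FGJKP}, extending work of Dutkay and Jorgensen on Cuntz algebras \cite{DJ}, did this for the \emph{monic} representations, those in which $C(\Lambda^\infty)$ has a cyclic vector. Such a representation is described by a measure class on the infinite path space $\Lambda^\infty$ together with a family of phases, and in the nonnegative case by the measure class alone. Other families of representations of $C^*(\Lambda)$ are analyzed in \cite{atomic,FGG,BSW}.

These results raise the question of whether the entire representation theory of such an algebra can be translated into measure theory. For a separable type I algebra $A$ it can: a representation is determined by a measure class and a multiplicity function on the spectrum $\widehat A$, just as in the spectral theorem \cite[Theorem 8.6.6]{Dixmier}. If $A$ is not of type I, then $\widehat A$ is not a standard Borel space \cite{Glimm}, and this recipe fails. Some other recipe, using some other space, might still attach to each representation a measure class which is a complete unitary invariant. For single operators, this is the question in the title of Ding and Gao's article \emph{Is there a spectral theory for all bounded linear operators?}\ \cite{DG}.

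The known non-classification theorems do not exclude such a recipe. Glimm's theorem rules out real numbers as complete invariants. The theorems of Hjorth \cite{Hjorth}, Kerr, Li and Pichot \cite{KLP}, and Farah \cite{Farah} rule out countable structures. However, measure classes themselves cannot be classified by real numbers or by countable structures \cite{KS}. Moreover, unitary equivalence of representations and of operators is a Borel relation \cite{HT,DG}, as is equivalence of measures. The work of Thomas \cite{Thomas} and Lupini \cite{Lupini} on the complexity of unitary duals addresses a different problem, the comparison of the spectra of non-type I groups and algebras with one another.

Our main result, Theorem \ref{thm:main}, settles the question: \emph{the representations of a separable $C^*$-algebra can be classified by measure classes if and only if the algebra is of type I.} The only restriction on the classifying map is that it be Borel. The theorem also excludes much richer invariants, including all monic representations and all factor representations of any separable $C^*$-algebra. In fact, Theorem \ref{thm:random} provides, for each non-type I algebra, a random multiplicity-free representation such that two independent samples are almost surely disjoint, although each invariant of these kinds almost surely takes the same value on both. Corollary \ref{cor:graphs} determines the finite $k$-graphs to which this applies. Corollary \ref{cor:operators} answers the question of Ding and Gao in the negative, when a spectral theory is understood as a Borel assignment of the invariants in the spectral theorem.

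The idea is to place a random unit vector at every vertex of a rapidly branching tree. Each branch then carries a product representation of the CAR algebra, and we integrate these representations over all branches. The result is unchanged by perturbations which are square summable along almost every branch, and by symmetries of the tree. The first invariance forces the Fourier spectrum of an invariant to consist of thin subsets of the tree. The second spreads these subsets so evenly that the invariant cannot depend on the vectors.

Several ingredients come from probability. The use of a Fourier spectrum as a random set is taken from the theory of noise sensitivity \cite{BKS}. Our fourth moment estimate is derived from Bonami's inequality \cite{Bonami}. It is in the spirit of global hypercontractivity \cite{KLLM}, and of the second moment argument showing that a weak signal along an unknown branch of a tree cannot be detected \cite{ACHZ}.

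Section \ref{sec:found} fixes our notion of classification and recalls the noncommutative version of the universal Hilbert space used in \cite[Section 5]{FGJKP}. Section \ref{sec:tree} introduces the tree and proves the two estimates on which everything else rests. Section \ref{sec:invariant} shows that invariant families of monic, and more general, representations are almost surely constant. Section \ref{sec:nontypeI} constructs the random representation and deduces the main theorem and its corollaries.

\section{Foundational material}\label{sec:found}

\subsection{Classification of representations}

Representations of separable $C^*$-algebras are taken to be nonzero and nondegenerate, and to act on separable Hilbert spaces. Inner products are linear in the first variable. We write $\Rep(A)$ for the standard Borel space of representations of $A$ on the spaces $\C^n$ and $\ell^2$. Suppose that a family of representations is equipped with total sequences of vectors whose inner products and matrix coefficients are Borel functions of the parameter. The Gram--Schmidt process then turns the family into a Borel map with values in $\Rep(A)$, and we use this without further comment.

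A representation and its normal extension to $A^{**}$ are denoted by the same letter. Two representations are quasi-equivalent when they have the same central cover in $A^{**}$. A representation is \emph{multiplicity-free} if its commutant is abelian. Quasi-equivalent multiplicity-free representations are unitarily equivalent \cite[\S5.4]{Dixmier}. The multiplicity-free representations form a Borel set, since taking commutants is a Borel operation \cite{Effros}.

\begin{defn}
A Borel set $\mathcal C\subseteq\Rep(A)$ is \emph{classifiable by measure classes} if there are a compact metrizable space $Y$ and a Borel map $\pi\mapsto\mu_\pi$ from $\mathcal C$ to the probability measures on $Y$ such that $\pi$ and $\pi'$ are unitarily equivalent if and only if $\mu_\pi$ and $\mu_{\pi'}$ have the same null sets. Classifiability by normal operators (up to unitary equivalence) and by a given class of representations of a separable $C^*$-algebra (up to quasi-equivalence) are defined in the same way.
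\end{defn}

We will treat all our invariants at once by means of the following notion.

\begin{defn}
A \emph{pair} $(B,D)$ consists of a separable $C^*$-algebra $B$ and a commutative $C^*$-subalgebra $D$. A representation $\rho$ of $B$ is \emph{monic} if $\rho(D)$ has a cyclic vector. It is \emph{$D$-resolved} if the center of $\rho(B)''$ is contained in $\rho(D)''$.
\end{defn}

\begin{example}\label{ex:resolved}
(a) If $\rho$ is monic, then $\rho(D)''$ is maximal abelian, so $\rho(B)'\subseteq\rho(D)''$. Thus monic representations are $D$-resolved and multiplicity-free. For the pair $(C^*(\Lambda),C(\Lambda^\infty))$ they include those of \cite[Definition 4.1]{FGJKP}. For $B=D=C(Y)$, their equivalence classes are the measure classes on $Y$.

(b) Factor representations, and in particular irreducible ones, are $D$-resolved for every $D$.

(c) Let $(\rho_y)_{y\in Y}$ be a measurable field of factor representations of a unital algebra $B_0$, and let $\mu$ be a measure on $Y$. The resulting representation of $C(Y)\otimes B_0$ on the direct integral is $C(Y)$-resolved. It records the class of $\mu$ and the quasi-equivalence class of almost every $\rho_y$.
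\end{example}

\subsection{The universal Hilbert space of a $C^*$-algebra}

Let $L^2(B^{**})$ be the standard form of $B^{**}$ \cite{Haagerup}, \cite[Chapter IX]{Takesaki}. It is usually nonseparable. For $B=C(\Lambda^\infty)$ it is Nelson's universal Hilbert space. It carries commuting left and right actions of $B^{**}$, and every positive functional $\varphi$ on $B$ has a canonical vector $\varphi^{1/2}\in L^2(B^{**})$, which satisfies
\[
\langle a\varphi^{1/2},\varphi^{1/2}\rangle=\langle\varphi^{1/2}a,\varphi^{1/2}\rangle=\varphi(a).
\]
For a central projection $z$, the subspace $zL^2(B^{**})$ is the standard form of $zB^{**}$. The operators on this subspace which commute with both actions are therefore the elements of the center of $zB^{**}$. If $\varphi$ has support $z$, then both $B\varphi^{1/2}$ and $\varphi^{1/2}B$ are dense in $zL^2(B^{**})$.

The formula in the next proof goes back to Pusz and Woronowicz \cite{PW} and Kosaki \cite{Kosaki}.

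\begin{lemma}\label{lem:borel}
Let $B$ be separable and $a,b\in B$. There is a weak$^*$ Borel function of two states $\varphi,\psi$ which equals $\langle a\varphi^{1/2},\psi^{1/2}b\rangle$ whenever the supports of $\varphi$ and $\psi$ are equal and central.
\end{lemma}

\begin{proof}
By polarization we may take $b=a$. The relative modular operator satisfies $\Delta^{1/2}c\varphi^{1/2}=\psi^{1/2}c$ for $c\in B$, and $B\varphi^{1/2}$ is a core for $\Delta^{1/2}$ by Kaplansky's density theorem. The spectral theorem gives, for $t>0$,
\[
\langle t\Delta(t+\Delta)^{-1}\zeta,\zeta\rangle=\inf_{\zeta'}\big\{t\|\zeta-\zeta'\|^2+\|\Delta^{1/2}\zeta'\|^2\big\},
\]
where $\zeta'$ runs over this core. Since $\frac1\pi\int_0^\infty \frac{ts}{t+s}\,t^{-3/2}\,dt=s^{1/2}$, we obtain
\[
\langle a\varphi^{1/2},\psi^{1/2}a\rangle
=\frac1\pi\int_0^\infty\inf_{c\in B}\big\{t\varphi((a-c)^*(a-c))+\psi(cc^*)\big\}\,t^{-3/2}\,dt .
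\]
The infimum can be taken over a countable dense set, so the right side is Borel.
\end{proof}

\section{Sign configurations on a tree: first analysis}\label{sec:tree}

In this section we introduce a probability space $X$ and two groups acting on it, and we study the projection valued measures which arise from their covariant representations. The results needed later are Propositions \ref{prop:thin} and \ref{prop:ac}.

\subsection{The configuration space and its symmetries}

Let $N_j=2^{j^3-(j-1)^3}$, and put
\[
\Omega=\prod_{j\ge1}\Z/N_j\Z,\qquad V_n=\prod_{j=1}^n\Z/N_j\Z,\qquad d_n=2^n|V_n|\qquad(n\geq 1).
\]
Thus $|V_n|=2^{n^3}$. We regard the sets $V_n$ as the levels of a tree and $\Omega$ as its set of branches. We write $d\omega$ for Haar measure on the compact group $\Omega$, and $\omega|n\in V_n$ for the initial segment of $\omega$. The notation $u\le v$ means that $u$ is an initial segment of $v$, possibly equal to $v$. Define index sets
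\[
I_n=V_n\times\{1,\dots,d_n\},\qquad I=\bigsqcup_{n\ge1}I_n,\qquad I_{\le N}=\bigsqcup_{n\le N}I_n,
\]
and for a vertex $u$ let $I(u)=\{(v,i)\in I:u\le v\}$.

Let $X=\{\pm1\}^I$. This is a compact abelian group, whose Haar measure we denote by $\beta$. An element $g\in\Omega$ permutes each $I_n$ by $g(v,i)=(v+g|n,i)$, and so acts on $X$ by a group automorphism. For $\eta\in X$ and $v\in V_n$, let $|\eta|_v$ be the proportion of $i\in\{1,\dots,d_n\}$ with $\eta(v,i)=-1$.

\begin{defn}
For $\eta\in X$, put
\[
\ell_\eta(\omega)=\sum_{n\ge1}|\eta|_{\omega|n},\qquad \|\eta\|=\int_\Omega\min\{1,\ell_\eta(\omega)\}\,d\omega .
\]
Let $H$ be the subgroup of those $\eta\in X$ for which $\ell_\eta<\infty$ almost everywhere. Let $H_0\subseteq H$ consist of the elements with only finitely many coordinates equal to $-1$. Finally, let $G=H\rtimes\Omega$ be the group of transformations $x\mapsto\eta\cdot gx$ of $X$, where $\eta\in H$ and $g\in\Omega$.
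\end{defn}

The group $G$ preserves $\beta$. By Kolmogorov's zero--one law, every $H_0$-invariant measurable function on $X$ is almost everywhere constant.

\begin{lemma}\label{lem:polish}
With the metric $\|\eta\eta'\|$, the group $H$ is Polish, and its inclusion in $X$ is continuous.
\end{lemma}

\begin{proof}
We have $\ell_{\eta\eta'}\le\ell_\eta+\ell_{\eta'}$, and $\|\eta\|\ge|\eta|_v/|V_n|$ for $v\in V_n$. So $\|\eta\eta'\|$ is an invariant metric and the inclusion is continuous. The countable subgroup $H_0$ is dense by dominated convergence. Suppose that $\eta_j\in H$ and $\sum_j\|\eta_j\eta_{j+1}\|<\infty$. Then $\eta_j$ converges in $X$ to some $\eta$, and $\sum_j\ell_{\eta_j\eta_{j+1}}<\infty$ almost everywhere. Since $\ell_{\eta\eta_i}\le\sum_{j\ge i}\ell_{\eta_j\eta_{j+1}}$, we have $\eta\in H$ and $\|\eta\eta_i\|\to0$. Hence $H$ is complete.
\end{proof}

\subsection{Projection valued measures}

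\begin{defn}
A \emph{covariant system} $(M,U)$ on a Hilbert space $\cK$ consists of a unital representation $M$ of $C(X)$ and a unitary representation $U$ of $G$, strongly continuous on $H$, such that $U_\gamma M(f)U_\gamma^*=M(f\circ\gamma^{-1})$ for all $\gamma\in G$ and $f\in C(X)$.
\end{defn}

Write $\chi_S(x)=\prod_{\iota\in S}x(\iota)$, which makes sense if $S\subseteq I$ is finite or if $x\in H_0$. This identifies the dual of the discrete group $H_0$ with the space $2^I$ of all subsets of $I$. A covariant system therefore has a unique projection valued measure $E$ on $2^I$ such that
\[
U_\eta=\int\chi_S(\eta)\,dE(S)\qquad(\eta\in H_0).
\]
For finite $R\subseteq I$ we have $M(\chi_R)U_\eta M(\chi_R)=\chi_R(\eta)U_\eta$, and for $g\in\Omega$ we have $U_gU_\eta U_g^*=U_{g\eta}$. Hence, for Borel sets $\cA\subseteq2^I$,
\begin{equation}\label{eq:cov}
M(\chi_R)E(\cA)M(\chi_R)=E(\{S\sd R:S\in\cA\}),\qquad U_gE(\cA)U_g^*=E(g\cA).
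\end{equation}

\begin{defn}
For $S\subseteq I$, let $k_n(S)$ be the number of $u\in V_n$ such that $S$ meets $I(u)$. The \emph{weight} of $S$ is
\[
w(S)=\sum_{n\ge1}\frac{|S\cap I_n|+k_n(S)}{n^2}\in[0,\infty].
\]
\end{defn}

The weight is $\Omega$-invariant and increasing in $S$, and $w(S\cap I_{\le N})\to w(S)$ as $N\to\infty$.

\begin{prop}\label{prop:thin}
For every covariant system, $E(\{S:w(S)<\infty\})=1$.
\end{prop}

\begin{proof}
Fix a unit vector $\xi$, and let $\mathsf P=\langle E(\cdot)\xi,\xi\rangle$. Given $\varepsilon>0$, choose $\delta>0$ such that the real number $\langle U_\eta\xi,\xi\rangle$ is at least $1-\varepsilon$ for all $\eta\in H_0$ with $\|\eta\|\le\delta$.

Fix $t>0$ and $N\ge1$. For each $n\le N$, mark every index in $I_n$ and every vertex in $V_n$ with probability $1-e^{-t/n^2}\le t/n^2$, all independently. Let $T$ be the set of indices in $I_{\le N}$ which are marked or belong to $I(u)$ for a marked vertex $u$. Let $\eta\in H_0$ have independent uniform signs on $T$ and equal $1$ elsewhere. For every $S\subseteq I$,
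\[
\E\,\chi_S(\eta)=\operatorname{Prob}(S\cap T=\emptyset)=\exp\big(-t\,w(S\cap I_{\le N})\big).
\]
If no vertex of a branch $\omega$ is marked, then $\ell_\eta(\omega)$ is at most the sum over $n$ of the proportion of marked indices at $\omega|n$. It follows that $\E\|\eta\|\le2\sum_nt/n^2\le4t$. By Markov's inequality,
\[
\int\exp\big(-t\,w(S\cap I_{\le N})\big)\,d\mathsf P(S)=\E\langle U_\eta\xi,\xi\rangle\ge1-\varepsilon-\frac{8t}{\delta}.
\]
Letting $N\to\infty$ gives $\mathsf P(w<\infty)\ge1-\varepsilon-8t/\delta$. Now let $t\to0$, and then $\varepsilon\to0$.
\end{proof}

\subsection{A fourth moment inequality}

Bonami's inequality \cite{Bonami} states that a real multilinear polynomial $p$ of degree at most $r$ in independent uniform signs satisfies $\|p\|_4\le3^{r/2}\|p\|_2$. Sets of bounded weight can have arbitrarily many elements, so a bound on the weight does not bound the degree. The next lemma shows that symmetry compensates for this.

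\begin{lemma}\label{lem:fourth}
For each $C>0$ there is a constant $K_C$ with the following property. Let $(a_S)$ be a finitely supported family of nonnegative numbers, indexed by the finite sets $S\subseteq I$ with $w(S)\le C$. If $a_{gS}=a_S$ for all $g\in\Omega$, then
\[
\sum_{S_1\sd S_2\sd S_3\sd S_4=\emptyset}a_{S_1}a_{S_2}a_{S_3}a_{S_4}\le K_C\Big(\sum_Sa_S^2\Big)^2 .
\]
\end{lemma}

\begin{proof}
Assume that $\sum a_S^2=1$. Given a quadruple in the sum, call a vertex $u$ \emph{crowded} if $S_j$ meets $I(u)$ for at least three values of $j$. Since the sets are finite, there is a least $m\ge1$ such that $V_m$ has no crowded vertex. Let $\Sigma_m$ be the part of the sum corresponding to this value of $m$.

Fix $m$ and put $r=Cm^2$. Partition each $S$ into blocks: the singletons contained in $S\cap I_{\le m-1}$, and the nonempty sets $S\cap I(u)$ with $u\in V_m$. Let $\widetilde S$ be the set of these blocks. It determines $S$, and
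\[
|\widetilde S|=\sum_{n<m}|S\cap I_n|+k_m(S)\le m^2w(S)\le r .
\]
Take independent uniform signs $z_P$, one for every finite set $P\subseteq I$, and put
\[
p=\sum_Sa_S\prod_{P\in\widetilde S}z_P .
\]
This polynomial has degree at most $r$, and $\|p\|_2=1$.

Consider a quadruple contributing to $\Sigma_m$, and let $u\in V_m$. The four sets $S_j\cap I(u)$ have empty symmetric difference, and at most two are nonempty. So either all are empty, or exactly two are nonempty and these two are equal. Consequently
\begin{equation}\label{eq:blocks}
\widetilde S_1\sd\widetilde S_2\sd\widetilde S_3\sd\widetilde S_4=\emptyset .
\end{equation}
Since all coefficients are nonnegative, the case $m=1$ gives $\Sigma_1\le\E p^4\le9^C$.

Now let $m\ge2$. For $u\in V_{m-1}$, let $p_u$ be the part of $p$ coming from the sets $S$ which meet $I(u)$. As $\Omega$ acts transitively on $V_{m-1}$, the norm $\|p_u\|_2$ does not depend on $u$. Moreover,
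\[
\sum_{u\in V_{m-1}}\|p_u\|_2^2=\sum_Sa_S^2\,k_{m-1}(S)\le r,
\]
so $\|p_u\|_2^2\le r/|V_{m-1}|$. Every quadruple contributing to $\Sigma_m$ has a crowded vertex in $V_{m-1}$. By \eqref{eq:blocks} and the inequalities of H\"older and Bonami,
\[
\Sigma_m\le4\sum_{u\in V_{m-1}}\E(p_u^3\,p)\le4\cdot9^r\sum_{u\in V_{m-1}}\|p_u\|_2^3\le4\cdot9^{Cm^2}(Cm^2)^{3/2}\,2^{-(m-1)^3/2}.
\]
The last expression depends only on $C$ and $m$, and is summable in $m$.
\end{proof}

\begin{prop}\label{prop:ac}
Let $(M,U)$ be a covariant system. Suppose that $\xi$ lies in the range of $E(\{w\le C\})$ and is fixed by $U_g$ for all $g\in\Omega$. Then, for every clopen set $W\subseteq X$,
\[
\langle M(1_W)\xi,\xi\rangle\le\big(K_C\,\beta(W)\big)^{1/2}\,\|\xi\|^2 .
\]
\end{prop}

\begin{proof}
Choose $N$ such that $W$ depends only on the coordinates in $I_{\le N}$. For $S\subseteq I_{\le N}$, put
\[
\xi_S=E(\{S':S'\cap I_{\le N}=S\})\,\xi,\qquad a_S=\|\xi_S\| .
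\]
Then $\sum a_S^2=\|\xi\|^2$, and $a_S=0$ unless $w(S)\le C$. By \eqref{eq:cov}, $a_{gS}=a_S$ for $g\in\Omega$.

Let $h$ be the function of the coordinates in $I_{\le N}$ such that $\langle M(f)\xi,\xi\rangle=\int fh\,d\beta$ for all functions $f$ of these coordinates. Again by \eqref{eq:cov}, its Fourier coefficients satisfy
\[
|\widehat h(R)|=|\langle M(\chi_R)\xi,\xi\rangle|=\Big|\sum_S\langle M(\chi_R)\xi_S,\xi_{S\sd R}\rangle\Big|\le\sum_Sa_Sa_{S\sd R}.
\]
Squaring and summing over $R\subseteq I_{\le N}$, we get $\|h\|_2^2\le K_C\|\xi\|^4$ from Lemma \ref{lem:fourth}. The Cauchy--Schwarz inequality applied to $\int 1_Wh\,d\beta$ finishes the proof.
\end{proof}

\section{Invariant families of monic and resolved representations}\label{sec:invariant}

We now show that the action of $G$ on $X$ has no nontrivial invariants of the kinds listed in Example \ref{ex:resolved}. When $B=D=C(Y)$, the theorem below says that a Borel family $(\mu_x)_{x\in X}$ of probability measures on $Y$ whose class is constant on $G$-orbits lies almost surely in a single measure class.

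\begin{thm}\label{thm:ergodic}
Let $(B,D)$ be a pair, and let $x\mapsto\rho_x$ be a Borel map from $X$ to $\Rep(B)$ whose values are $D$-resolved. Suppose that $\rho_{\gamma x}$ is quasi-equivalent to $\rho_x$ for all $\gamma\in G$ and $x\in X$. Then there is a representation $\rho$ of $B$ such that $\rho_x$ is quasi-equivalent to $\rho$ for $\beta$-almost every $x$.
\end{thm}

\begin{proof}
After adjoining a unit, we may assume that $D=C(Y)$ is a unital subalgebra of $B$.

\medskip\noindent\emph{Step 1: a covariant system.}
Let $z_x\in B^{**}$ be the central cover of $\rho_x$, and let $\cH_x=z_xL^2(B^{**})$. By hypothesis $z_{\gamma x}=z_x$, so $\cH_{\gamma x}$ and $\cH_x$ are the same subspace of $L^2(B^{**})$.

Let $\varphi^0_x$ be the composition of $\rho_x$ with a fixed faithful normal state on the bounded operators of $\C^n$ or $\ell^2$. Its support is $z_x$. Put
\[
\varphi_x=\int_\Omega\varphi^0_{gx}\,dg .
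\]
This is a Bochner integral in the predual of $z_xB^{**}$, which is separable and is normed by a countable subset of $B$. Hence $\varphi_x$ is again a state with support $z_x$. The map $x\mapsto\varphi_x$ is weak$^*$ Borel, and $\varphi_{gx}=\varphi_x$ for $g\in\Omega$.

Let $(b_j)$ be dense in $B$. Apply the Gram--Schmidt process to the sequences $(b_j\varphi_x^{1/2})_j$ and $(\varphi_x^{1/2}b_j)_j$, allowing zero vectors in the output. This gives orthonormal bases $(e_j(x))_j$ and $(e'_j(x))_j$ of $\cH_x$, and the coefficients in the process are Borel in $x$. By Lemma \ref{lem:borel},
\begin{equation}\label{eq:transition}
\langle e_i(\gamma x),e_j(x)\rangle=\sum_l\langle e_i(\gamma x),e'_l(x)\rangle\,\langle e'_l(x),e_j(x)\rangle
\end{equation}
is a Borel function of $(\gamma,x)\in(H\times\Omega)\times X$. The same lemma shows that the two bases define the same measurable structure on the field $(\cH_x)$. The left and right actions of $B$ therefore both preserve measurable sections. Define
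\[
\cK=\int_X^\oplus\cH_x\,d\beta(x),\qquad (U_\gamma f)(x)=f(\gamma^{-1}x),
\]
and let $M$ be the action of $L^\infty(X,\beta)$ by diagonal operators. By \eqref{eq:transition} and Fubini's theorem, $U$ restricts to a Borel homomorphism from $H$ to the unitary group of the separable space $\cK$. A Borel homomorphism between Polish groups is continuous \cite[Theorem 9.10]{Kechris}. In view of Lemma \ref{lem:polish}, $(M,U)$ is a covariant system.

Both $U$ and the associated projection valued measure $E$ commute with the left and right actions of $B$. The unit vector $\xi\in\cK$ given by $\xi(x)=\varphi_x^{1/2}$ is fixed by $\Omega$.

\medskip\noindent\emph{Step 2: absolute continuity.}
Together, $M$ and the left action of $D$ define a projection valued measure $P$ on $X\times Y$. The projections $P(X\times Z)$ commute with $U$ and $E$. Let $\nu=\langle P(\cdot)\xi,\xi\rangle$, and let $\mu$ be its marginal on $Y$. Since $\xi$ is separating for the left action of $\int^\oplus z_xB^{**}\,d\beta$, which contains the range of $P$, the null sets of $P$ and $\nu$ agree. We claim that
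\begin{equation}\label{eq:ac}
\nu\ll\beta\times\mu .
\end{equation}

Put $\xi_C=E(\{w\le C\})\xi$ and $\nu_C=\langle P(\cdot)\xi_C,\xi_C\rangle$. The marginal $\mu_C$ of $\nu_C$ on $Y$ satisfies $\mu_C\le\mu$. For a Borel set $Z\subseteq Y$, the vector $P(X\times Z)\xi_C$ is fixed by $\Omega$ and lies in the range of $E(\{w\le C\})$. Proposition \ref{prop:ac} gives
\[
\nu_C(W\times Z)\le(K_C\beta(W))^{1/2}\mu_C(Z)
\]
for all clopen $W\subseteq X$. Disintegrate $\nu_C$ over $Y$ into probability measures $\nu_C^y$ on $X$. For $\mu_C$-almost every $y$, the inequality $\nu^y_C(W)\le(K_C\beta(W))^{1/2}$ holds for each of the countably many clopen sets $W$. It then holds for all open sets, so $\nu_C^y\ll\beta$ by outer regularity. Thus $\nu_C\ll\beta\times\mu$. By Proposition \ref{prop:thin}, $\xi_C\to\xi$ as $C\to\infty$, which proves \eqref{eq:ac}.

\medskip\noindent\emph{Step 3: $E$ is concentrated on finite sets.}
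For a vertex $u$, let
\[
Q_u=E(\{S:S\cap I(u)\text{ is infinite}\}).
\]
The condition defining $Q_u$ is unaffected by finite changes of $S$. By \eqref{eq:cov}, $Q_u$ commutes with every $M(\chi_R)$, and so it is decomposable. It also commutes with both actions of $B$. Its fiber at $x$ therefore belongs to the center of $z_xB^{**}\cong\rho_x(B)''$ for almost every $x$. Since $\rho_x$ is $D$-resolved, this fiber lies in the von Neumann algebra generated by the left action of $D$ on $\cH_x$.

An operator commuting with $P$ is decomposable, and almost all its fibers commute with the left action of $D$. Such an operator thus commutes with $Q_u$. By the bicommutant theorem, $Q_u=P(F)$ for some Borel set $F\subseteq X\times Y$.

For $\eta\in H_0$ we have $P((\eta\times\mathrm{id})F)=U_\eta Q_uU_\eta^*=Q_u$. Replacing $F$ by the intersection of these countably many translates, we may assume that $F$ is $H_0$-invariant. Each section $\{x:(x,y)\in F\}$ then has $\beta$-measure $0$ or $1$. So $F$ agrees with a set $X\times Z$ up to a $(\beta\times\mu)$-null set, and \eqref{eq:ac} gives $Q_u=P(X\times Z)$. In particular,
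\[
Q_{gu}=U_gQ_uU_g^*=Q_u\qquad(g\in\Omega).
\]

For fixed $n$, the projections $Q_u$ with $u\in V_n$ are therefore all equal. Their supremum is $Q=E(\{S:S\text{ is infinite}\})$. Hence
\[
Q=\prod_{u\in V_n}Q_u\le E(\{k_n=|V_n|\})\le E(\{w\ge|V_n|/n^2\}).
\]
The right side tends strongly to $0$ as $n\to\infty$, by Proposition \ref{prop:thin}. So $Q=0$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\cK_0=E(\{\emptyset\})\cK$ be the space of $H_0$-fixed vectors. By Step 3 and \eqref{eq:cov},
\[
\cK=\bigoplus_{S\text{ finite}}M(\chi_S)\cK_0 .
\]
If $(f_j)$ is a dense sequence in $\cK_0$, it follows that $(f_j(x))_j$ is total in $\cH_x$ for almost every $x$. For $b\in B$, the function $x\mapsto\langle bf_j(x),f_j(x)\rangle$ is $H_0$-invariant, and so is almost everywhere constant. As $B$ is separable, there are positive functionals $\psi_j$, independent of $x$, such that $f_j(x)$ induces $\psi_j$ for all $j$ and almost every $x$. For such $x$, the left action of $B$ on $\cH_x$ is quasi-equivalent to the direct sum $\rho$ of the GNS representations of the $\psi_j$. It is also quasi-equivalent to $\rho_x$.
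\end{proof}

\section{Representations of non-type I $C^*$-algebras}\label{sec:nontypeI}

It remains to realize the action of $G$ on $X$ inside the representation theory of an arbitrary non-type I algebra. We do this in Proposition \ref{prop:family}, deduce the main theorems, and then turn to examples.

\subsection{A random multiplicity-free representation}

We use Glimm's theorem in the following form \cite[Theorem 6.7.3]{Pedersen}. If $A$ is a separable antiliminal $C^*$-algebra, then there are a $C^*$-subalgebra $A_0\subseteq A$ and a closed projection $q\in A^{**}$, commuting with $A_0$, such that $qAq=qA_0$ and this algebra is isomorphic to the CAR algebra.

\begin{prop}\label{prop:family}
Let $A$ be a separable $C^*$-algebra which is not of type I. There is a Borel map $x\mapsto\pi_x$ from $X$ to $\Rep(A)$ such that:
\begin{itemize}
\item[(a)] $\pi_{\gamma x}$ is unitarily equivalent to $\pi_x$ for all $\gamma\in G$ and $x\in X$;
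\item[(b)] $\pi_x$ is multiplicity-free for almost every $x$;
\item[(c)] every $\sigma\in\Rep(A)$ is disjoint from $\pi_x$ for almost every $x$.
\end{itemize}
\end{prop}

\begin{proof}
We first treat the CAR algebra. As each $d_n$ is a power of $2$, we may write it as $\mathcal F=\bigotimes_nM_{d_n}$. For $x\in X$ and $v\in V_n$, consider the unit vector
\[
\hat x(v)=d_n^{-1/2}\big(x(v,i)\big)_i\in\C^{d_n}.
\]
Let $\phi_{x,\omega}$ be the pure product state of $\mathcal F$ defined by the vectors $\hat x(\omega|n)$, and let $\theta_{x,\omega}$ be its GNS representation. The state $\phi_{x,\omega}$ is weak$^*$ continuous in $(x,\omega)$. Put
\[
\theta_x=\int_\Omega^\oplus\theta_{x,\omega}\,d\omega .
\]

Replacing $x$ by $gx$ only translates the variable of integration. For $\eta\in H$ we have $\langle\widehat{\eta x}(v),\hat x(v)\rangle=1-2|\eta|_v$. Thus, whenever $\ell_\eta(\omega)<\infty$, the two sequences of vectors along $\omega$ define the same incomplete tensor product, and $\theta_{\eta x,\omega}$ is equivalent to $\theta_{x,\omega}$. Direct integrals of almost everywhere equivalent fields are equivalent \cite[\S8.2]{Dixmier}. This proves (a) for $\theta_x$.

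For (b) and (c) we use the following observation. If $p_n\in M_{d_n}\subseteq\mathcal F$ are projections and $\phi_{x,\omega}(p_n)\to c\in\{0,1\}$, then $\theta_{x,\omega}(p_n)\to c1$ strongly. Indeed, there is convergence on the cyclic vector, and $p_n$ eventually commutes with any given finite tensor.

Given a vertex $u\in V_m$ and $n\ge m$, let $p_{n,u}(x)\in M_{d_n}$ be the projection onto the span of $\{\hat x(v):v\in V_n,\ u\le v\}$. If $\omega|m=u$, then $\phi_{x,\omega}(p_{n,u}(x))=1$. If $\omega|m\ne u$, then $\hat x(\omega|n)$ is independent of $p_{n,u}(x)$ and has covariance matrix $d_n^{-1}1$, so
\[
\int_X\phi_{x,\omega}(p_{n,u}(x))\,d\beta(x)\le\frac{|V_n|}{d_n}=2^{-n}.
\]
Summing over $n$ and using Fubini's theorem, we see that for almost every $x$ and every $u$, the operators $\theta_x(p_{n,u}(x))$ converge strongly to multiplication by the indicator of $\{\omega:\omega|m=u\}$. Then $\theta_x(\mathcal F)''$ contains the diagonal algebra $L^\infty(\Omega)$. Since the fibers are irreducible, $\theta_x(\mathcal F)'=L^\infty(\Omega)$. This proves (b).

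Next let $p_n(x)$ be the projection onto the span of $\{\hat x(v):v\in V_n\}$. Then $\theta_x(p_n(x))\to1$ strongly for every $x$. The matrix $\int p_n(x)\,d\beta(x)$ commutes with all signed permutation matrices, so it is a scalar, and this scalar is at most $2^{-n}$. For a representation $\sigma$ of $\mathcal F$ and a vector $\zeta$, it follows that
\[
\int_X\sum_n\|\sigma(p_n(x))\zeta\|^2\,d\beta(x)\le\|\zeta\|^2 .
\]
By separability, $\sigma(p_n(x))\to0$ strongly for almost every $x$. For such $x$, every intertwiner from $\theta_x$ to $\sigma$ vanishes. This proves (c).

\medskip
Now let $A$ be arbitrary. Passing to a quotient, we may assume that $A$ is antiliminal. Take $A_0$ and $q$ from Glimm's theorem, identify $qAq$ with $\mathcal F$, and put $\psi_{x,\omega}(a)=\phi_{x,\omega}(qaq)$. Let $(\pi_{x,\omega},\xi_{x,\omega})$ be the GNS representation and cyclic vector of this state of $A$, and let
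\[
\pi_x=\int_\Omega^\oplus\pi_{x,\omega}\,d\omega .
\]
The sections $\omega\mapsto f(\omega)\pi_{x,\omega}(a)\xi_{x,\omega}$, with $f\in C(\Omega)$ and $a\in A$, are total, and their inner products are continuous in $x$. So $x\mapsto\pi_x$ is Borel.

For a representation $\sigma$ of $A$, let $\sigma^q$ be the (possibly zero) representation of $\mathcal F\subseteq A^{**}$ on the range of $\sigma(q)$. Since $q$ is closed, $1-q$ is the limit of an increasing net of positive elements $a_i\in A$. These satisfy $qa_iq=0$, so $\pi_{x,\omega}(a_i)\xi_{x,\omega}=0$. Hence $q$ fixes the vectors $\xi_{x,\omega}$ and the sections $\omega\mapsto f(\omega)\xi_{x,\omega}$. Thus the range of $q$ is cyclic for $\pi_{x,\omega}$ and for $\pi_x$, and it is generated by these vectors under $qAq$. Comparing matrix coefficients gives
\[
\pi_{x,\omega}^q\cong\theta_{x,\omega},\qquad\pi_x^q\cong\theta_x .
\]

By cyclicity, restriction to the range of $q$ maps the intertwiners from $\pi_x$ to any $\sigma$ injectively into the intertwiners from $\theta_x$ to $\sigma^q$. In particular it embeds the algebra $\pi_x(A)'$ in $\theta_x(\mathcal F)'$. This proves (b) and (c) for $\pi_x$. The same argument shows that $\pi_{x,\omega}$ is irreducible.

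Finally, suppose that $\ell_\eta(\omega)<\infty$. By Kadison's transitivity theorem, $\phi_{\eta x,\omega}=\phi_{x,\omega}(c^*\cdot c)$ for some $c\in\mathcal F$. Write $c=qb$ with $b\in A_0$. Since $b$ commutes with $q$, we get $\psi_{\eta x,\omega}=\psi_{x,\omega}(b^*\cdot b)$. This is a vector state of the irreducible representation $\pi_{x,\omega}$, so $\pi_{\eta x,\omega}$ is equivalent to $\pi_{x,\omega}$. Now (a) follows as it did for $\theta_x$.
\end{proof}

\begin{thm}\label{thm:random}
Let $A$ be a separable $C^*$-algebra which is not of type I. There is a Borel probability measure $\kappa$ on the set $\mathcal C$ of multiplicity-free representations of $A$ with the following properties.
\begin{itemize}
\item[(a)] Every $\sigma\in\Rep(A)$ is disjoint from $\kappa$-almost every $\pi$.
\item[(b)] Let $(B,D)$ be a pair. Let $f:\mathcal C\to\Rep(B)$ be a Borel map with $D$-resolved values which sends unitarily equivalent representations to quasi-equivalent ones. Then $f$ maps a $\kappa$-conull set into a single quasi-equivalence class.
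\end{itemize}
\end{thm}

\begin{proof}
Let $\kappa$ be the image of $\beta$ under the map of Proposition \ref{prop:family}. It is concentrated on $\mathcal C$ and satisfies (a). Given $f$, extend it to $\Rep(A)$ by a constant $D$-resolved value outside $\mathcal C$, and apply Theorem \ref{thm:ergodic} to $\rho_x=f(\pi_x)$.
\end{proof}

We can now prove the main theorem. Its new content is the implication from (e) to (a). The other implications are classical.

\begin{thm}\label{thm:main}
For a separable $C^*$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is of type I.
\item[(b)] The representations of $A$ are classifiable by normal operators.
\item[(c)] The representations of $A$ are classifiable by measure classes.
\item[(d)] The representations of $A$ are classifiable by the monic representations of some pair.
\item[(e)] The multiplicity-free representations of $A$ are classifiable by the $D$-resolved representations of some pair $(B,D)$.
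\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). The spectrum $\widehat A$ is a standard Borel space, and we realize its points $\zeta$ as representations on $\C^n$ or $\ell^2$ in a Borel way. Choose a Borel injection $t:\widehat A\to[1,2]$. By a theorem of Davies \cite{Davies}, every bounded Borel operator field on $\widehat A$ is given by an element of the smallest weak$^*$ sequentially closed subset of $A^{**}$ containing $A$. Let $h$ be the element for which $\zeta(h)$ is $t(\zeta)$ times the projection onto the first basis vector.

The map $\pi\mapsto\pi(h)$ is Borel and commutes with direct integrals, because both properties pass to sequential limits. If $\pi=\bigoplus_{1\le n\le\infty}n\int^\oplus\zeta\,d\mu_n(\zeta)$ with mutually singular $\mu_n$, then away from $0$ the self-adjoint operator $\pi(h)$ has spectral class $t_*\mu_n$ in multiplicity $n$. By \cite[Theorem 8.6.6]{Dixmier}, $\pi(h)$ is a complete invariant of $\pi$.

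(b)$\Rightarrow$(c). For a normal operator $T$, let $\mu_{ij}$ be the matrix entries of its spectral measure in the standard basis, and let $\mu$ be the normalization of $\sum_i2^{-i}\mu_{ii}$. The multiplicity $n(s)$ of $T$ at $s$ is, $\mu$-almost everywhere, the rank of the matrix $\big(\frac{d\mu_{ij}}{d\mu}(s)\big)_{i,j}$. By martingale convergence, these densities can be chosen jointly Borel in $(T,s)$. The image of $\mu$ under $s\mapsto(s,n(s))$ is thus a Borel function of $T$, and its class is a complete invariant by the spectral theorem.

(c)$\Rightarrow$(d). Send a measure $\mu$ on $Y$ to the multiplication representation of $C(Y)$ on $L^2(Y,\mu)$.

(d)$\Rightarrow$(e). This follows from Example \ref{ex:resolved}(a).

(e)$\Rightarrow$(a). Suppose that $A$ is not of type I. Applying Theorem \ref{thm:random}(b) to a classifying map shows that $\kappa$ is concentrated on one unitary equivalence class. This contradicts Theorem \ref{thm:random}(a).
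\end{proof}

\subsection{Higher-rank graphs, groups and single operators}

For $k$-graphs we use the notation of \cite{KP,FGJKP}. Thus the $t_\lambda$ are the generators of $C^*(\Lambda)$, and the $\sigma^n$ are the shift maps on $\Lambda^\infty$.

\begin{cor}\label{cor:graphs}
For a finite $k$-graph $\Lambda$ with no sources, the following are equivalent.
\begin{itemize}
\item[(a)] The representations of $C^*(\Lambda)$ are classifiable by measure classes.
\item[(b)] They are classifiable by the monic representations of some pair.
\item[(c)] The infinite path space $\Lambda^\infty$ is countable.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to check that (c) holds exactly when $C^*(\Lambda)$ is of type I.

Suppose that $\Lambda^\infty$ is uncountable. It is also the infinite path space of the finite directed graph with edge set $\Lambda^{(1,\dots,1)}$. Some strongly connected component of this graph is therefore neither trivial nor a single cycle. So there are distinct cycles $\lambda,\lambda'$ of the same degree at some vertex $v$. Then $t_\lambda$ and $t_{\lambda'}$ are isometries with orthogonal ranges in $t_vC^*(\Lambda)t_v$. This unital algebra has no finite-dimensional representation, so it is not of type I, and neither is $C^*(\Lambda)$.

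Suppose that $\Lambda^\infty$ is countable, and let $\pi$ be irreducible. The spectrum of $\pi(C(\Lambda^\infty))$ is countable and compact, so it has an isolated point $y$. Let $p\in\pi(C(\Lambda^\infty))$ be the corresponding projection. The corner $p\,\pi(C^*(\Lambda))\,p$ is generated by a unitary representation of the isotropy group $\{m-n:\sigma^my=\sigma^ny\}\subseteq\Z^k$, so it is commutative. Hence $p$ has rank one. Every irreducible image of $C^*(\Lambda)$ thus contains the compact operators, and $C^*(\Lambda)$ is of type I.
\end{proof}

\begin{example}
The path space is uncountable for the graph of a Cuntz algebra $\mathcal O_N$, $2\le N<\infty$, and for every finite source-free $k$-graph with one vertex and at least two edges of some color. The representations of these algebras cannot be classified by the monic representations of any finite higher-rank graph, of any rank, even when arbitrary phases are allowed in the projective systems of \cite{FGJKP}.
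\end{example}

\begin{cor}
The unitary representations of a second countable locally compact group are classifiable by measure classes if and only if the group is of type I. For a countable discrete group, this happens if and only if the group is virtually abelian.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the full group $C^*$-algebra. A countable group is of type I exactly when it is virtually abelian \cite{Thoma}.
\end{proof}

\begin{cor}\label{cor:operators}
There is no Borel map $T\mapsto N_T$ from the bounded operators on $\ell^2$ to the normal operators such that $T$ and $T'$ are unitarily equivalent if and only if $N_T$ and $N_{T'}$ are.
\end{cor}

\begin{proof}
The CAR algebra $\mathcal F$ is generated by a single element $a$ \cite{Topping}. Two representations $\pi,\pi'$ of $\mathcal F$ are unitarily equivalent exactly when the operators $\pi(a),\pi'(a)$ are. The map $\pi\mapsto N_{\pi(a)}$ would therefore classify $\Rep(\mathcal F)$ by normal operators, contrary to Theorem \ref{thm:main}.
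\end{proof}

\begin{rmk}
The representations $\pi_x$ are continuous direct integrals of irreducible representations, and the proof depends on this. Indeed, by Theorem \ref{thm:random}(b) and Example \ref{ex:resolved}(b), they cannot be encoded by the irreducible representations of any separable $C^*$-algebra. Our results do not decide whether the irreducible representations of a non-type I algebra, taken by themselves, are classifiable by measure classes.
\end{rmk}

\end{document}
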